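\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\lap}{\Delta}
\newcommand{\R}{\mathbb{R}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title[A short proof for the no-sign obstacle problem]{A Short Proof of Optimal Regularity for the No-Sign Obstacle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andersson, Lindgren and Shahgholian proved that solutions of
$$
\lap u=f\chi_{\{u\neq0\}}\quad\textup{in }B_1
$$
belong to $C^{1,1}(B_{1/2})$ whenever $f$ is the Laplacian of a $C^{1,1}$ function. We prove their theorem and their estimate in about a page. The argument is adapted from Cotlar's inequality for non-doubling measures. It works in a single ball around each point, chosen to maximize the density of the zero set divided by the radius, and needs only the $L^2$ theory of the Laplacian.
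\end{abstract}

\maketitle

\section{Introduction}
The aim of this note is to give an elementary proof of the optimal interior regularity for the no-sign obstacle problem
\begin{equation}\label{main}
\lap u=f\chi_{\{u\neq0\}}\quad\textrm{in }B_1\subset\R^n .
\end{equation}
Here $\chi_A$ is the characteristic function of $A$, and both $u$ and $f$ may change sign.

The solution $\frac12\max(x_1,0)^2$, with $f=1$, shows that $u$ need not be $C^2$. Away from the zero set, \eqref{main} is Poisson's equation, so $D^2u$ can be bounded there only if $f$ has a $C^{1,1}$ potential. The best possible statement is therefore that $u$ is $C^{1,1}$ as soon as $f=\lap v$ for some $v\in C^{1,1}$.

\subsection{Known results}
For non-negative solutions the $C^{1,1}$ estimate is classical, see \cite{Caff}. Without a sign condition, the case $f=1$ was treated by M. Sakai \cite{Sakai} in the plane and by L. A. Caffarelli, L. Karp and H. Shahgholian \cite{CKS} in all dimensions. Lipschitz right hand sides were covered in \cite{Sh}. The last two papers rely on monotonicity formulas. The sharp result, which we reprove here, is the main theorem of J. Andersson, E. Lindgren and H. Shahgholian \cite{ALS}.

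\begin{thm}[$C^{1,1}$-regularity]\label{mainthm}
Let $f=\lap v$ with $v\in C^{1,1}(B_1)$, and let $u\in L^1(B_1)$ satisfy \eqref{main} in the sense of distributions. Then $u\in C^{1,1}(B_{1/2})$ and
$$
\|D^2u\|_{L^\infty(B_{1/2})}\le C\big(\|u\|_{L^1(B_1)}+\|D^2v\|_{L^\infty(B_1)}\big),
$$
with $C$ depending only on $n$.
\end{thm}

The proof in \cite{ALS} starts from the $BMO$ estimate for $D^2u$ and follows the projection of $u$ onto harmonic quadratic polynomials through all dyadic scales. Its central step, Proposition 1 there, is a dichotomy: either the projection is bounded, or the density of $\{u=0\}$ drops at the next scale. An iteration then bounds the projections, which gives quadratic growth and finally the $C^{1,1}$ estimate. The same paper applies this estimate to the regularity of the free boundary, which we do not revisit.

A. Figalli and H. Shahgholian \cite{FS} streamlined the scheme and extended it to fully nonlinear equations. Theirs is the shortest earlier proof that we know. It keeps the $BMO$ estimate, the approximating polynomials and the dichotomy, and ends with Caffarelli's pointwise $C^{2,\alpha}$ estimate. There are also parabolic \cite{ALSpar}, semilinear \cite{IMN} and subelliptic \cite{MM} versions of Theorem \ref{mainthm}.

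The proof below has no approximating polynomials, no iteration and no growth estimate, and it uses neither $BMO$ nor $W^{2,p}$ estimates with $p\ne2$. It borrows two ideas. The first, from \cite[Proposition 1]{ALS}, is to integrate over the zero set, where $D^2u$ vanishes, and to compare with the $L^2$ estimate for the potential of that set. The second is the passage to a doubling ball in the proof of Cotlar's inequality for non-doubling measures by F. Nazarov, S. Treil and A. Volberg \cite{NTV}; see the Key Lemma in the arXiv version, where G. David and P. Mattila \cite{DM} are named as the inspiration. That inequality is known to control a singular integral off the support of a measure by its values on the support, see \cite[Section 2]{EN} for Riesz transforms. Our Proposition \ref{mainprop} is a local statement of the same kind, and its proof follows the pattern of \cite{NTV}, with a maximization in place of their stopping time. What we add is the observation that this argument, applied to Lebesgue measure on $\{u=0\}$, gives all of Theorem \ref{mainthm}. No result from these papers is assumed.

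\begin{rem}
The proof also covers the equation $\lap u=f\chi_{\{\nabla u\neq0\}}$ from \cite[Remark 1]{ALS}, for $u\in W^{1,1}(B_1)$. One takes $\Lambda=\{\nabla u=0\}$ in Section \ref{secproof} and changes nothing else.
\end{rem}

\subsection{Notation and assumptions}
We assume $n\ge2$, since for $n=1$ the theorem follows from $|u''|\le|v''|$. The open ball with center $x^0$ and radius $r$ is $B_r(x^0)$, and $B_r=B_r(0)$. We write $|\cdot|$ for Lebesgue measure and for the Euclidean norm of vectors, matrices and higher derivatives. The letter $C$ denotes constants that depend only on $n$. Finally, $N$ is the fundamental solution of the Laplacian, so that $\lap N=\delta_0$ and
\begin{equation}\label{kernel}
|D^2N(x)|\le C|x|^{-n},\qquad |D^3N(x)|\le C|x|^{-n-1}\qquad(x\ne0).
\end{equation}

\section{Discussion and background}
We quote three textbook facts and nothing else.

\begin{thm}\label{standard}
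\leavevmode
\begin{enumerate}
\item[(a)] Let $\varphi\in L^\infty(\R^n)$ vanish outside $B_1$, and let $w=N*\varphi$. Then $w\in C^1(\R^n)\cap W^{2,2}_{\rm loc}(\R^n)$, $\lap w=\varphi$, $\|w\|_{L^\infty(B_1)}\le C\|\varphi\|_{L^\infty}$, and
\begin{equation}\label{L2}
\int_{\R^n}|D^2w|^2=\int_{\R^n}\varphi^2.
\end{equation}
\item[(b)] If $h\in L^1(B_1)$ and $\lap h=0$ in the sense of distributions, then $h$ is smooth and $\|D^2h\|_{L^\infty(B_{3/4})}\le C\|h\|_{L^1(B_1)}$.
\item[(c)] If $u\in W^{2,2}_{\rm loc}(B_1)$, then $D^2u=0$ a.e.\ in $\{u=0\}\cup\{\nabla u=0\}$.
\end{enumerate}
\end{thm}

For (a), see Lemma 4.1 and the case $p=2$ of Theorem 9.9 in \cite{GT}. The bound for $w$ holds because $N\in L^1(B_2)$, and \eqref{L2} comes from integrating by parts twice. Part (b) is Weyl's lemma together with \cite[Section 2.2, Theorem 7]{Evans}. Part (c) is \cite[Lemma 7.7]{GT}, applied to $u$ and to its first derivatives.

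Let us describe the plan. Up to a function with bounded second derivatives, $-u$ is the potential $w$ of a bounded density carried by the zero set. By (c), $D^2w$ is bounded on that set, and we have to transfer this bound to a point $x^0$ outside it. We split the density into a part near $x^0$ and a part far from $x^0$. The Hessian of the potential of the far part has bounded oscillation around $x^0$, so it suffices to bound it at one point of the zero set. We therefore need a radius for which the near part contributes a bounded amount both at $x^0$ and at some nearby point of the zero set. The next section provides it.

\section{Preliminaries}

\begin{lem}\label{radius}
Let $E\subset B_1$ have positive measure, let $x^0\notin\overline E$, and write $E_s=E\cap B_s(x^0)$. Then there is $r>0$ such that
$$
0<|E_{2r}|\le2^{n+1}|E_r|\qquad\textrm{and}\qquad\int_{E_{2r}}\frac{dy}{|y-x^0|^n}\le C.
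$$
\end{lem}

\begin{proof}
The function $s\mapsto|E_s|/s^{n+1}$ is continuous on $(0,\infty)$, vanishes for small $s$, tends to $0$ as $s\to\infty$, and is not identically zero. Let $r$ be a point where it attains its maximum. Then $|E_r|>0$ and
$$
|E_s|\le(s/r)^{n+1}|E_r|\qquad\textrm{for all }s>0.
$$
Taking $s=2r$ gives the first claim. For the second, put $s_k=2^{1-k}r$ and sum over the annuli $s_k/2\le|y-x^0|<s_k$:
\[
\int_{E_{2r}}\frac{dy}{|y-x^0|^n}\le\sum_{k=0}^\infty\frac{|E_{s_k}|}{(s_k/2)^n}\le\frac{2^n|E_r|}{r^n}\sum_{k=0}^\infty\frac{s_k}{r}\le2^{n+2}|B_1|.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{secproof}
We first prove the estimate for potentials, in which the obstacle problem plays no role.

\begin{prop}\label{mainprop}
Let $E\subset B_1$ and $\varphi$ be measurable with $|\varphi|\le\chi_E$, and let $w=N*\varphi$. Suppose that $|D^2w|\le K$ a.e.\ in $E\cap B_{3/4}$, for some $K\ge0$. Then
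$$
|D^2w(x^0)|\le K+C\qquad\textrm{for every }x^0\in B_{1/2}\setminus\overline E.
$$
\end{prop}

\begin{proof}
If $|E|=0$ then $w=0$. Otherwise take $E_s$ and $r$ from Lemma \ref{radius} and write $w=w_1+w_2$, where
$$
w_1=N*(\varphi\chi_{E_{2r}}),\qquad w_2=N*(\varphi\chi_{E\setminus E_{2r}}).
$$
Off the support of its density, a potential is smooth and can be differentiated under the integral sign. Hence, by \eqref{kernel} and the lemma,
$$
|D^2w_1(x^0)|\le C\int_{E_{2r}}\frac{dy}{|y-x^0|^n}\le C,
$$
and it remains to estimate $D^2w_2(x^0)$. If $r>1/4$, then \eqref{kernel} gives directly $|D^2w_2(x^0)|\le C(2r)^{-n}|E|\le C$.

Let $r\le1/4$, so that $E_r\subset E\cap B_{3/4}$. By \eqref{L2} and the lemma,
$$
\frac1{|E_r|}\int_{E_r}|D^2w_1|^2\le\frac{|E_{2r}|}{|E_r|}\le2^{n+1}.
$$
Thus $|D^2w_1|^2\le2^{n+1}$ on a subset of $E_r$ of positive measure. Since $D^2w_2=D^2w-D^2w_1$ and $|D^2w|\le K$ a.e.\ in $E_r$, there is a point $z\in E_r$ with
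$$
|D^2w_2(z)|\le K+C.
$$
For every $x\in B_r(x^0)$ the density of $w_2$ vanishes in $B_r(x)$, so \eqref{kernel} yields
$$
|D^3w_2(x)|\le C\int_{|y-x|\ge r}\frac{dy}{|y-x|^{n+1}}\le\frac Cr.
$$
Integrating along the segment from $z$ to $x^0$, whose length is less than $r$, we obtain $|D^2w_2(x^0)|\le K+C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Equation \eqref{main} is preserved when $u$, $v$ and $f$ are multiplied by the same positive constant. Leaving aside the trivial case $u=0$, we may therefore assume that
$$
\|u\|_{L^1(B_1)}+\|D^2v\|_{L^\infty(B_1)}=1/n,
$$
and must show that $|D^2u|\le C$ a.e.\ in $B_{1/2}$. Now $|f|\le1$, and after subtracting $v(0)+\nabla v(0)\cdot x$ from $v$ we also have $|v|\le1$. Set
$$
\Lambda=\{x\in B_1:u(x)=0\},\qquad w=N*(f\chi_\Lambda),\qquad h=u-v+w.
$$
By Theorem \ref{standard}(a), $\|h\|_{L^1(B_1)}\le C$ and
$$
\lap h=f\chi_{B_1\setminus\Lambda}-f+f\chi_\Lambda=0\quad\textrm{in }B_1.
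$$
So $h$ is smooth by (b), and $u=v+h-w$ belongs to $C^1(B_1)\cap W^{2,2}_{\rm loc}(B_1)$, after a change on a null set which does not affect $w$. In particular $\Lambda$ is relatively closed in $B_1$. The estimate in (b) gives
\begin{equation}\label{close}
|D^2u+D^2w|=|D^2v+D^2h|\le C\quad\textrm{a.e.\ in }B_{3/4}.
\end{equation}

By (c), $D^2u=0$ a.e.\ in $\Lambda$. Hence \eqref{close} shows that $|D^2w|\le C$ a.e.\ in $\Lambda\cap B_{3/4}$. Proposition \ref{mainprop}, with $E=\Lambda$ and $\varphi=f\chi_\Lambda$, then gives $|D^2w|\le C$ in $B_{1/2}\setminus\Lambda$. Using \eqref{close} again, we find that $|D^2u|\le C$ a.e.\ in $B_{1/2}$. Since the ball is convex, $\nabla u$ is Lipschitz there, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALS} J. Andersson, E. Lindgren and H. Shahgholian, \emph{Optimal regularity for the no-sign obstacle problem}, Comm. Pure Appl. Math. 66 (2013), 245--262. Statements are numbered as in arXiv:1105.0717.

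\bibitem{ALSpar} J. Andersson, E. Lindgren and H. Shahgholian, \emph{Optimal regularity for the parabolic no-sign obstacle problem}, arXiv:1210.2849.

\bibitem{Caff} L. A. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. 4 (1998), 383--402.

\bibitem{CKS} L. A. Caffarelli, L. Karp and H. Shahgholian, \emph{Regularity of a free boundary with application to the Pompeiu problem}, Ann. of Math. (2) 151 (2000), 269--292.

\bibitem{DM} G. David and P. Mattila, \emph{Removable sets for Lipschitz harmonic functions in the plane}, Rev. Mat. Iberoamericana 16 (2000), 137--215.

\bibitem{EN} V. Eiderman and F. Nazarov, \emph{On the maximum principle for the Riesz transform}, arXiv:1701.04500.

\bibitem{Evans} L. C. Evans, \emph{Partial Differential Equations}, 2nd ed., Graduate Studies in Mathematics 19, Amer. Math. Soc., 2010.

\bibitem{FS} A. Figalli and H. Shahgholian, \emph{A general class of free boundary problems for fully nonlinear elliptic equations}, Arch. Ration. Mech. Anal. 213 (2014), 269--286.

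\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Classics in Mathematics, Springer, 2001.

\bibitem{IMN} E. Indrei, A. Minne and L. Nurbekyan, \emph{Regularity of solutions in semilinear elliptic theory}, arXiv:1601.05219.

\bibitem{MM} V. Magnani and A. Minne, \emph{Optimal regularity of solutions to no-sign obstacle-type problems for the sub-Laplacian}, arXiv:1907.02372.

\bibitem{NTV} F. Nazarov, S. Treil and A. Volberg, \emph{Weak type estimates and Cotlar inequalities for Calder\'on--Zygmund operators on nonhomogeneous spaces}, Internat. Math. Res. Notices 1998, no. 9, 463--487. Earlier version: arXiv:math/9711210.

\bibitem{Sakai} M. Sakai, \emph{Regularity of a boundary having a Schwarz function}, Acta Math. 166 (1991), 263--297.

\bibitem{Sh} H. Shahgholian, \emph{$C^{1,1}$ regularity in semilinear elliptic problems}, Comm. Pure Appl. Math. 56 (2003), 278--281.

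\end{thebibliography}
\end{document}
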